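\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\newtheorem{Conj}[Thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{Forcing arbitrary heights of automorphism towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $ZFC$ that if $\kappa$ is an uncountable cardinal and
$\alpha<\kappa^{+}$, then there is a centreless group $G$ of cardinality
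$\kappa$ such that \\
(a) the automorphism tower of $G$ has height $\alpha$; and \\
(b) every nonzero ordinal is the height of this tower in some
cofinality-preserving generic extension. \\
When $\kappa\geq 2^{\omega}$, the extensions can be taken to be $c.c.c.$
Neither lower bound on $\kappa$ can be reduced in $ZFC$. This proves a
conjecture of Thomas and answers a question of Hamkins and Thomas.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Suppose that $G$ is a group with trivial centre. Conjugation identifies $G$
with the normal subgroup $\Inn(G)$ of $\Aut(G)$, and the centre of $\Aut(G)$
is again trivial. The passage from $G$ to $\Aut(G)$ can therefore be repeated
transfinitely.

\begin{Def}
The {\em automorphism tower\/} of a centreless group $G$ is the increasing
chain given by $G_{0}=G$ and $G_{\xi+1}=\Aut(G_{\xi})$, with unions at limit
stages. Its {\em height\/} $\tau(G)$ is the least $\xi$ such that
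$G_{\xi+1}=G_{\xi}$. The group $G$ is {\em complete\/} if $\tau(G)=0$.
\end{Def}

Thomas \cite{t1} showed that $\tau(G)$ always exists and that it takes every
ordinal value. He later found \cite{t2} that the height $\tau^{M}(G)$ computed
in a generic extension $M$ of the ground model $V$ can be either larger or
smaller than $\tau(G)$. An outer automorphism stays outer, so a nonzero height
cannot become zero. He conjectured that there is no other restriction.

\begin{Conj}[Thomas \cite{t2}] \label{C:thomas}
For all ordinals $\alpha\geq0$ and $\beta\geq1$, some centreless group has
height $\alpha$ in $V$ and height $\beta$ in a generic extension of $V$.
\end{Conj}

Hamkins and Thomas \cite[Theorem 1.4]{ht} used class forcing to build a model
in which more is true. Whenever $\lambda$ is an infinite cardinal and
$\alpha<\lambda$, this model contains a group of height $\alpha$ which can be
given any nonzero height below $\lambda$ by cofinality-preserving forcing.
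The group depends on $\lambda$, and they asked whether the bound can be removed.

\begin{Question}[{\cite[Question 1.5]{ht}}] \label{Q:ht}
Is there a single complete group which can be given every ordinal height by
forcing that preserves cofinalities and cardinalities?
\end{Question}

Fuchs and Hamkins \cite{fh} derived the Hamkins--Thomas statement from diamond
principles, so that it holds in $L$. Fuchs and L\"ucke \cite{fl} showed that,
consistently, the height can be changed repeatedly along a transfinite
sequence of models. The closest approach to Question \ref{Q:ht} that we know
is due to L\"ucke \cite{l}. He proved it consistent that there is a centreless
group whose tower can be made taller than any given ordinal by
cofinality-preserving forcing. All of these are consistency results. The
following theorem is proved in $ZFC$, and it prescribes the new height exactly
and without any bound.

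\begin{Thm} \label{T:main}
Let $\kappa$ be an uncountable cardinal and let $\alpha<\kappa^{+}$. There is a
centreless group $G$ of cardinality $\kappa$ such that
\begin{enumerate}
\item[(a)] $\tau(G)=\alpha$; and
\item[(b)] for every ordinal $\beta\geq1$, some notion of forcing $\mathbb{P}$
preserves cofinalities and cardinalities and satisfies
$\tau^{V^{\mathbb{P}}}(G)=\beta$.
\end{enumerate}
If $\kappa\geq2^{\omega}$, then $G$ can be chosen so that (b) is always
witnessed by a $c.c.c.$ notion of forcing.
\end{Thm}

\begin{Cor}
Conjecture \ref{C:thomas} is true. Question \ref{Q:ht} has a positive answer,
witnessed by a group of cardinality $\omega_{1}$.
\end{Cor}

A standard argument shows that the bounds $\omega_{1}$ and $2^{\omega}$ cannot
be lowered, even for $\alpha=0$.

\begin{Prop}
A countable complete group is complete in every generic extension. Under
Martin's Axiom, a complete group of cardinality less than $2^{\omega}$ is
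complete in every $c.c.c.$ extension.
\end{Prop}

\begin{proof}
Suppose that $p$ forces $\dot{\pi}$ to be an outer automorphism of $G$. For
each $g\in G$, there are densely many conditions below $p$ which decide
$\dot{\pi}(g)$ and $\dot{\pi}^{-1}(g)$, and which force
$\dot{\pi}(x)\neq gxg^{-1}$ for some specific $x\in G$. Under either
hypothesis, some filter in $V$ meets all of these sets. It determines an outer
automorphism of $G$ in $V$.
\end{proof}

Two features of the earlier work are not retained. The forcing notions which
change the height in \cite{ht,fh} add no reals, whereas ours do; and we do not
consider the transfinite sequences of models studied in \cite{fl}.

As in \cite{ht}, we will create automorphisms by forcing certain rigid
structures to become isomorphic. The main new ingredient is a $ZFC$ substitute
for the Suslin trees of \cite{ht,fh}. It has to keep working after a
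preliminary forcing of arbitrary size. To state it, we need two definitions, the
first of which is due to Mej\'{\i}a \cite{me}.

\begin{Def} \label{D:tame}
\begin{enumerate}
\item[(a)] A subset of a notion of forcing is {\em Fr\'echet-linked\/} if for
every sequence $\langle q_{n}\mid n<\omega\rangle$ of its elements, some
condition forces that $q_{n}$ is in the generic filter for infinitely many $n$.
The forcing is {\em $\sigma$-Fr\'echet-linked\/} if it is a countable union of
such sets. (It is then $c.c.c.$, since a Fr\'echet-linked set contains no
infinite antichain.)
\item[(b)] Let $V\subseteq V'\subseteq V''$ be generic extensions. Then $V''$
is a {\em tame\/} extension of $V'$ if each real of $V''$ lies in a generic
extension $V'[S]\subseteq V''$ by a forcing $\mathbb{S}$ which is $c.c.c.$ in
$V'$ and belongs to $V[e]$ for some countable set of ordinals $e\in V'$.
\end{enumerate}
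\end{Def}

\begin{Thm} \label{T:trees}
There is a family $\{T_{x}\mid x<\omega_{1}\}$ of pairwise nonisomorphic rigid
structures of cardinality $\omega_{1}$ with the following property. Suppose that
$V'$ is an extension of $V$ by a $\sigma$-Fr\'echet-linked forcing, and that
$E\in V'$ is an equivalence relation on $\omega_{1}$ with finite classes. Then
there is a cofinality-preserving forcing $\mathbb{P}_{E}\in V'$ such that, for
each $\mathbb{P}_{E}$-generic extension $V''$ of $V'$,
\begin{enumerate}
\item[(a)] every $T_{x}$ is rigid in $V''$;
\item[(b)] $T_{x}\simeq T_{y}$ in $V''$ if and only if $x\mathrel{E}y$; and
\item[(c)] $V''$ is a tame extension of $V'$.
\end{enumerate}
There is also such a family of structures of cardinality $2^{\omega}$ for which
every $\mathbb{P}_{E}$ is $c.c.c.$
\end{Thm}

In Section \ref{S:norm}, we deduce Theorem \ref{T:main} from Theorem
\ref{T:trees} and a coding theorem, which is proved in Section \ref{S:array}.
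The two families of Theorem \ref{T:trees} are constructed in Sections
\ref{S:rigid} and \ref{S:ccc}.

Throughout, $q\leq p$ means that $q$ is the stronger condition, and ``almost
all'' means ``all but finitely many''. Structures are relational, with functions
represented by their graphs. Every infinite structure that we use has at most as
many relations as elements, and its arities are bounded. A structure is {\em rigid\/} if
its automorphism group is trivial. Elementary submodels are taken in
$H(\theta)$ for a large regular $\theta$, and are understood to contain the
objects defined up to that point.

\section{Normaliser towers} \label{S:norm}

\begin{Def}
For groups $H\leqslant A$, the {\em normaliser tower\/} of $H$ in $A$ is given by
$N_{0}=H$ and $N_{\xi+1}=N_{A}(N_{\xi})$, with unions at limit stages. We write
$\nu(H,A)$ for the least $\xi$ such that $N_{\xi+1}=N_{\xi}$.
\end{Def}

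For fixed groups $H$ and $A$, the ordinal $\nu(H,A)$ is absolute. Normalisers in
a direct product are computed coordinatewise, so
\begin{equation} \label{E:max}
\nu(H_{1}\times H_{2},A_{1}\times A_{2})=\max\{\nu(H_{1},A_{1}),\nu(H_{2},A_{2})\}.
\end{equation}
The next lemma summarises the technique of \cite{t1,ht}.

\begin{Lem} \label{L:reduce}
Let $\mathcal{M}$ be a structure of infinite cardinality $\kappa$, and let $H$
be a finite subgroup of $\Aut(\mathcal{M})$. There is a centreless group $G$ of
cardinality $\kappa$ such that $\tau(G)=\nu(H,\Aut(\mathcal{M}))$ holds in $V$
and in every generic extension.
\end{Lem}

\begin{proof}
We can make the language finite by adjoining a copy of $(\kappa,<)$ and using
its elements to index the relations. The coding of \cite[Theorem 5.5.1]{ho} then
gives a graph of cardinality $\kappa$ with the same automorphism group. The
construction of Fried and Koll\'ar \cite{fk} turns the graph into a field $K$ of
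cardinality $\kappa$, again with the same automorphism group. These
constructions, and the resulting identification of $\Aut(\mathcal{M})$ with
$\Aut(K)$, are upwards absolute; see \cite[Lemma 2.5]{ht}. Let
$G=PGL(2,K)\rtimes H$. By \cite{t1} (see \cite[Lemma 2.4]{ht}), $G$ is centreless
and $G_{\xi}=PGL(2,K)\rtimes N_{\xi}$ for all $\xi$, where $(N_{\xi})$ is the
normaliser tower of $H$ in $\Aut(K)$. This applies in each generic extension as
well as in $V$.
\end{proof}

Our normaliser towers come from ascending series of modules, as do those of
Halevi and Kaplan \cite{hk}, who adapt an example of Hartley. We add one step
at the bottom, so that every tower starts from a group of order $3$.

\begin{Def}
Let the group $B$ act linearly on a vector space $U$ over $\mathbb{F}_{3}$.
\begin{enumerate}
\item[(a)] Put $Z_{0}=0$ and
$Z_{\xi+1}=\{u\in U\mid bu-u\in Z_{\xi}\text{ for all }b\in B\}$, with unions at
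limit stages. Let $\ell(U,B)$ be the least $\xi$ such that $Z_{\xi+1}=Z_{\xi}$.
\item[(b)] Let $W(U,B)=(U\oplus U)\rtimes(B\times\langle\rho\rangle)$, where
$\rho$ has order $3$, and the action is given by $b(u,v)=(bu,bv)$ and
$\rho(u,v)=(u+v,v)$.
\end{enumerate}
\end{Def}

\begin{Lem} \label{L:module}
If $U\neq0$ or $B\neq1$, then $\nu(\langle\rho\rangle,W(U,B))=1+\ell(U,B)$.
\end{Lem}

\begin{proof}
Let $D=B\times\langle\rho\rangle$. Then $D$ centralises $\rho$, and a vector
$y\in U\oplus U$ normalises $\langle\rho\rangle$ exactly when $\rho y=y$. Thus
$N_{1}=(U\oplus0)\rtimes D\neq N_{0}$. If $Y$ is a $D$-invariant subspace, then
$y$ normalises $Y\rtimes D$ exactly when $dy-y\in Y$ for all $d\in D$. For
$Y=U\oplus Z_{\xi}$, this says that $y\in U\oplus Z_{\xi+1}$. By induction,
$N_{1+\xi}=(U\oplus Z_{\xi})\rtimes D$ for all $\xi$.
\end{proof}

For an ordinal $\gamma$, let $U_{\gamma}$ be the $\mathbb{F}_{3}$-space with
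basis $\{e_{i}\mid i<\gamma\}$. For $i<j<\gamma$, let $t_{ij}$ be the
transvection which sends $e_{j}$ to $e_{j}+e_{i}$ and fixes the other basis
vectors. Let $B_{\gamma}$ be the group that these transvections generate.

\begin{Lem} \label{L:triangular}
For the pair $(U_{\gamma},B_{\gamma})$, we have $Z_{\xi}=U_{\xi}$ for all
$\xi\leq\gamma$. Hence $\ell(U_{\gamma},B_{\gamma})=\gamma$.
\end{Lem}

\begin{proof}
If $u=\sum c_{j}e_{j}$, then $t_{ij}u-u=c_{j}e_{i}$. So all the $t_{ij}$ fix $u$
modulo the invariant subspace $U_{\xi}$ exactly when $c_{j}=0$ for all $j>\xi$.
The result follows by induction.
\end{proof}

Next we fix a profinite group in which towers of all heights will be realised.
Let
\[
\widehat{U}=\prod_{j<\omega}U_{2j+1},\qquad
\widehat{B}=\prod_{j<\omega}B_{2j+1},\qquad
\Pi=W(\widehat{U},\widehat{B}).
\]
Then $\Pi$ is the inverse limit of the finite groups
$\Pi_{k}=W(\prod_{j<k}U_{2j+1},\prod_{j<k}B_{2j+1})$, and it is to be recomputed
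in each generic extension. We write $g\res k$ and $W\res k$ for the images in
$\Pi_{k}$ of an element and of a subgroup of $\Pi$. The group $\Pi$ acts on the
subsets of $\Pi_{k}$ by left multiplication.

\begin{Def}
An {\em array\/} is a family
$\bar{a}=\langle a_{\xi}(k)\mid\xi<\omega_{1},\,k<\omega\rangle$ of
$\rho$-invariant sets $a_{\xi}(k)\subseteq\Pi_{k}$. We put
\[
\Stab(\bar{a})=\{g\in\Pi\mid\text{for each }\xi,\
g\,a_{\xi}(k)=a_{\xi}(k)\text{ for almost all }k\}.
\]
\end{Def}

\begin{Thm} \label{T:array}
For each ordinal $\beta\geq1$, there is a $\sigma$-Fr\'echet-linked forcing
$\mathbb{Q}$ such that $V'=V^{\mathbb{Q}}$ contains an array $\bar{a}$ and a
group $\langle\rho\rangle\leqslant W\leqslant\Pi$ satisfying
\begin{enumerate}
\item[(a)] $\nu(\langle\rho\rangle,W)=\beta$; and
\item[(b)] $\Stab(\bar{a})=W$ in every tame extension of $V'$.
\end{enumerate}
\end{Thm}

For the rest of this section, we assume Theorems \ref{T:trees} and
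\ref{T:array}. Fix $\kappa$ and $\alpha$ as in Theorem \ref{T:main}. Let
$\{T_{x}\mid x<\omega_{1}\}$ be the second family of Theorem \ref{T:trees} if
$\kappa\geq2^{\omega}$, and the first family otherwise.

Suppose that $Y$ is a definable subset of a structure $\mathcal{M}$ and that
$x:Y\to\omega_{1}$. To {\em attach\/} $T_{x(y)}$ to each $y\in Y$ means to add a
disjoint copy of $T_{x(y)}$ for each $y$, together with the function sending
the points of that copy to $y$. In any model in which the $T_{x}$ are rigid,
restriction identifies the automorphism group of the new structure with
\begin{equation} \label{E:attach}
\{\pi\in\Aut(\mathcal{M})\mid T_{x(\pi(y))}\simeq T_{x(y)}\text{ for all }y\in Y\}.
\end{equation}

We will build two structures. The first supplies the height $\alpha$ and can be
switched off. The second supplies the height $\beta$.

\begin{Lem} \label{L:first}
There are a structure $\mathcal{M}_{1}$ of cardinality at most $\kappa$ and a
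finite group $H_{1}\leqslant\Aut(\mathcal{M}_{1})$ such that
\begin{enumerate}
\item[(a)] $\nu(H_{1},\Aut(\mathcal{M}_{1}))=\alpha$ in $V$; and
\item[(b)] $\nu(H_{1},\Aut(\mathcal{M}_{1}))\leq1$ in every generic extension in
which $T_{0}$ and $T_{1}$ are rigid and isomorphic.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\alpha\leq1$, take a pure set with $\alpha+1$ elements and let $H_{1}=1$.
Otherwise, write $\alpha=1+\gamma$. Let
$W^{+}=W(U_{\gamma},B_{\gamma}\times\{\pm1\})$, where $\pm1$ act as scalars, and
let $W^{-}$ be its subgroup $W(U_{\gamma},B_{\gamma})$ of index $2$. Consider the
set $W^{+}$ with all of its right translations, together with the two-element set
$W^{+}/W^{-}$ and the quotient map. In every model, the automorphism group of
this structure is $W^{+}$, acting on the left. Form $\mathcal{M}_{1}$ by
attaching $T_{0}$ and $T_{1}$ to the two cosets, and let
$H_{1}=\langle\rho\rangle$.

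In $V$, we have $\Aut(\mathcal{M}_{1})=W^{-}$, and (a) follows from Lemmas
\ref{L:module} and \ref{L:triangular}. In the situation of (b), we have
$\Aut(\mathcal{M}_{1})=W^{+}$. Since $-1$ fixes no nonzero vector,
$\ell(U_{\gamma},B_{\gamma}\times\{\pm1\})=0$, and so
$\nu(H_{1},W^{+})=1$.
\end{proof}

\begin{Lem} \label{L:second}
There is a structure $\mathcal{M}_{2}$ of cardinality at most $\kappa$ with the
following properties.
\begin{enumerate}
\item[(a)] In $V$, the group $\Aut(\mathcal{M}_{2})$ has order $3$. We denote a
generator by $\rho$.
\item[(b)] For each array $\bar{a}$ in a $c.c.c.$ extension $V'$, there is an
equivalence relation $E\in V'$ on $\omega_{1}$, with finite classes and with
$0\mathrel{E}1$, such that the following holds. In each extension $V''$ of $V'$
satisfying \ref{T:trees}(a) and \ref{T:trees}(b), there is an isomorphism
$\Aut(\mathcal{M}_{2})\to\Stab(\bar{a})$ taking $\rho$ to $\rho$.
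\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal{M}_{0}$ be the disjoint union of the following sets, each named by
a predicate:
\begin{enumerate}
\item[(i)] for each $k$, the set $\Pi_{k}$, with its right translations and the
projection $\Pi_{k+1}\to\Pi_{k}$;
\item[(ii)] for each $\xi<\omega_{1}$ and each $k$, a copy $A_{\xi k}$ of the
power set of $\Pi_{k}$, with the ternary relation $p\in a\mathbin{\triangle}a'$ on
$\Pi_{k}\times A_{\xi k}\times A_{\xi k}$;
\item[(iii)] for each $\xi<\omega_{1}$, the set $D_{\xi}$ of those
$z\in\prod_{k}A_{\xi k}$ with $z(k)=\emptyset$ for almost all $k$, with the
evaluation maps $D_{\xi}\to A_{\xi k}$.
\end{enumerate}
Work in any generic extension. An automorphism of $\mathcal{M}_{0}$ acts on the sets in
(i) as left multiplication by a unique $g\in\Pi$. By (ii), it acts on
$A_{\xi k}$ as
\[
a\longmapsto z_{\xi}(k)\mathbin{\triangle}ga,
\]
where $z_{\xi}(k)$ is the image of $\emptyset$. This determines its action on
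$D_{\xi}$. The sequence $z_{\xi}$ is the image of the constantly empty sequence,
so $z_{\xi}\in D_{\xi}$. Conversely, every pair $(g,\bar{z})$ with $g\in\Pi$ and
$\bar{z}\in\prod_{\xi}D_{\xi}$ defines an automorphism. We identify $\rho$ with
the pair in which $g=\rho$ and every $z_{\xi}(k)$ is empty.

In $V$, let $Y=\bigcup_{\xi,k}A_{\xi k}$, and choose
$x:Y\to\omega_{1}\smallsetminus\{0,1\}$ so that $x(y)=x(y')$ exactly when $y$ and
$y'$ lie in the same $\langle\rho\rangle$-orbit. Form $\mathcal{M}_{2}$ by
attaching $T_{x(y)}$ to each $y\in Y$.

(a) By \eqref{E:attach}, in $V$ the automorphisms of $\mathcal{M}_{2}$ are the
pairs $(g,\bar{z})$ which preserve every $\langle\rho\rangle$-orbit on $Y$. The
orbit of $\emptyset\in A_{\xi k}$ shows that $z_{\xi}(k)=\emptyset$. The orbit of
$\{1\}\in A_{\xi k}$ then shows that $g\res k\in\langle\rho\rangle$. Thus
$\Aut(\mathcal{M}_{2})=\langle\rho\rangle$.

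(b) Regard $a_{\xi}(k)$ as a point of $A_{\xi k}$. It is fixed by $\rho$, so $x$
takes the value $x(a_{\xi}(k))$ nowhere else. Let the classes of $E$ be $\{0,1\}$,
the sets $x[A_{\xi k}\smallsetminus\{a_{\xi}(k)\}]$, and singletons for all
remaining ordinals. By \eqref{E:attach}, in $V''$ the automorphisms of
$\mathcal{M}_{2}$ are the pairs $(g,\bar{z})$ which fix every $a_{\xi}(k)$. This
means that
\[
z_{\xi}(k)=a_{\xi}(k)\mathbin{\triangle}g\,a_{\xi}(k)
\qquad\text{for all }\xi\text{ and }k.
\]
So $g$ determines $\bar{z}$, and the resulting $z_{\xi}$ all belong to $D_{\xi}$
exactly when $g\in\Stab(\bar{a})$. The required isomorphism is
$(g,\bar{z})\mapsto g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mathcal{M}$ be the disjoint union of $\mathcal{M}_{1}$, $\mathcal{M}_{2}$
and $(\kappa,<)$, each named by a predicate. Let
$H=H_{1}\times\langle\rho\rangle$, and let $G$ be given by Lemma \ref{L:reduce}.
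By \eqref{E:max}, $\tau(G)=\max\{\alpha,0\}=\alpha$.

Now let $\beta\geq1$. Take $\mathbb{Q}$, $\bar{a}$ and $W$ from Theorem
\ref{T:array}, and take $E\in V^{\mathbb{Q}}$ from Lemma \ref{L:second}. The
forcing $\mathbb{P}=\mathbb{Q}\ast\dot{\mathbb{P}}_{E}$ preserves cofinalities,
and it is $c.c.c.$ if $\kappa\geq2^{\omega}$. As $V^{\mathbb{P}}$ is a tame
extension of $V^{\mathbb{Q}}$, in $V^{\mathbb{P}}$ we have
$\Aut(\mathcal{M}_{2})\simeq\Stab(\bar{a})=W$, and hence
$\nu(\langle\rho\rangle,\Aut(\mathcal{M}_{2}))=\beta$. Since $0\mathrel{E}1$, we
also have $\nu(H_{1},\Aut(\mathcal{M}_{1}))\leq1$ there. By \eqref{E:max},
$\tau^{V^{\mathbb{P}}}(G)=\beta$.
\end{proof}

\section{Generic arrays} \label{S:array}

In this section, we prove Theorem \ref{T:array}. The plan of first embedding a
tall tower in a small permutation group, and then forcing the ambient group to
be a full automorphism group, comes from Just, Shelah and Thomas \cite{jst}.
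They use $<\kappa$-closed forcing, where $\kappa=\kappa^{<\kappa}>\omega$. We need finite
conditions, and our coding by $\omega_{1}$ generic reals is closer in spirit to
that of Harrington \cite{ha}.

First suppose that $\beta$ is finite. Let $\mathbb{Q}$ be trivial, and let
$W=W(U_{\beta-1},B_{2\beta+1})$, with both groups placed in coordinate
$j=\beta$. By Lemmas \ref{L:module} and \ref{L:triangular},
$\nu(\langle\rho\rangle,W)=\beta$. Put $a_{\xi}(k)=W\res k$. If
$g\in\Stab(\bar{a})$, then $g\res k\in W\res k$ for almost all $k$, and so
$g\in W$ because $W$ is finite. Thus $\Stab(\bar{a})=W$ in every extension.

From now on, let $\beta=\omega+\gamma$. Suppose that $f_{i}:\omega\to\omega$,
for $i<\gamma$, are functions with $k\leq f_{i}(k)\leq2k$. Define
$u_{i}\in\widehat{U}$ and, for $i<j<\gamma$, $b_{ij}\in\widehat{B}$ by
\[
u_{i}(k)=e_{f_{i}(k)},\qquad
b_{ij}(k)=\begin{cases}t_{f_{i}(k)f_{j}(k)}&\text{if }f_{i}(k)<f_{j}(k),\\
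1&\text{otherwise.}\end{cases}
\]
For a finite set $F\subseteq\gamma$ and $n<\omega$, let $U_{F,n}$ be generated by
the $u_{i}$ with $i\in F$ and the elements of $\widehat{U}$ supported on
coordinates below $n$. Let $B_{F,n}$ be generated by the $b_{ij}$ with $i,j\in F$
and the elements of $\widehat{B}$ supported below $n$. Let $W_{F,n}\leqslant\Pi$
be generated by $U_{F,n}\oplus U_{F,n}$, $B_{F,n}$ and $\rho$. Notice that
$W_{F,n}\res k$ depends only on $n$ and the restrictions $f_{i}\res k$ for
$i\in F$.

Call $(F,n)$ {\em good\/} if $i\mapsto f_{i}(k)$ is strictly increasing on $F$
for every $k\geq n$. In this case $U_{F,n}$ is $B_{F,n}$-invariant, and
\[
U_{F,n}\simeq\prod_{k<n}U_{2k+1}\times U_{|F|},\qquad
B_{F,n}\simeq\prod_{k<n}B_{2k+1}\times B_{|F|}.
\]
Hence $W_{F,n}=W(U_{F,n},B_{F,n})$ is finite.

\begin{Lem} \label{L:tall}
Suppose that $f_{i}(k)<f_{j}(k)$ for almost all $k$, whenever $i<j<\gamma$. Then
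$W=\bigcup_{F,n}W_{F,n}$ satisfies $\nu(\langle\rho\rangle,W)=\beta$.
\end{Lem}

\begin{proof}
The good pairs are cofinal, so $W=W(U,B)$, where $U=\bigcup U_{F,n}$ and
$B=\bigcup B_{F,n}$. Since $B$ contains each factor $B_{2k+1}$ of $\widehat{B}$,
Lemma \ref{L:triangular} and an induction on $n<\omega$ give
\[
Z_{n}=\{u\in U\mid u(k)\in U_{n}\text{ for all }k\}.
\]
These spaces increase strictly, and their union contains the space $U^{0}$ of
finitely supported vectors. If $u\in U\smallsetminus U^{0}$, then for some $i$
and almost all $k$, the coefficient of $e_{f_{i}(k)}$ in $u(k)$ is nonzero. As
$f_{i}(k)\geq k$, such a $u$ lies in no $Z_{n}$. Thus $Z_{\omega}=U^{0}$.

The images of the $u_{i}$ form a basis of $U/U^{0}$. On this space, $b_{ij}$
acts as $t_{ij}$ and the finitely supported elements of $B$ act trivially. By
Lemma \ref{L:triangular}, $\ell(U,B)=\omega+\gamma$. Now apply Lemma
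\ref{L:module}.
\end{proof}

\begin{Def}
A condition $q\in\mathbb{Q}$ consists of
\begin{enumerate}
\item[(a)] a number $n_{q}<\omega$ and finite sets $F_{q}\subseteq\gamma$ and
$\Xi_{q}\subseteq\omega_{1}$, with $|F_{q}|\leq n_{q}$;
\item[(b)] integers $f^{q}_{i}(k)\in[k,2k]$, for $i\in F_{q}$ and $k<n_{q}$; and
\item[(c)] $\rho$-invariant sets $a^{q}_{\xi}(k)\subseteq\Pi_{k}$, for
$\xi\in\Xi_{q}$ and $k<n_{q}$.
\end{enumerate}
We put $r\leq q$ if $r$ extends all the data of $q$ and, whenever
$n_{q}\leq k<n_{r}$,
\begin{enumerate}
\item[(i)] $i\mapsto f^{r}_{i}(k)$ is strictly increasing on $F_{q}$; and
\item[(ii)] for each $\xi\in\Xi_{q}$, the set $a^{r}_{\xi}(k)$ is invariant under
$W_{F_{q},n_{q}}\res k$, as computed from the functions $f^{r}_{i}$.
\end{enumerate}
\end{Def}

This relation is transitive, because $W_{F,n}$ increases with $F$ and $n$. We
can always increase $n_{q}$: there is room for (i) since $|F_{q}|\leq n_{q}$,
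and the empty set satisfies (ii). Having done so, we can add any given ordinals
to $F_{q}$ and $\Xi_{q}$.

\begin{Lem}
$\mathbb{Q}$ is $\sigma$-Fr\'echet-linked.
\end{Lem}

\begin{proof}
Say that two conditions have the same type if they have the same $n_{q}$, and
order-preserving bijections between their sets $F_{q}$ and between their sets
$\Xi_{q}$ carry one to the other. There are countably many types. Let
$\langle q_{l}\mid l<\omega\rangle$ be a sequence of conditions of one type.
After passing to a subsequence, we can suppose that in each position of the
increasing enumerations of $F_{q_{l}}$ and $\Xi_{q_{l}}$, the entries are either
constant in $l$ or pairwise distinct.

It suffices to show that each $q\leq q_{0}$ is compatible with almost all
$q_{l}$. We can suppose that $n_{q}\geq|F_{q}|+|F_{q_{0}}|$. For large $l$, the
nonconstant entries of $F_{q_{l}}$ and $\Xi_{q_{l}}$ lie outside $F_{q}$ and
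$\Xi_{q}$ respectively. Adjoin them to $q$, giving each the data that $q$
assigns to the entry of $q_{0}$ in the same position. The resulting condition
$r$ extends $q$, since $n_{r}=n_{q}$. It extends $q_{l}$, since $q\leq q_{0}$.
\end{proof}

Let $Q\subseteq\mathbb{Q}$ be generic and let $V'=V[Q]$. Then $Q$ determines
functions $f_{i}$ as in Lemma \ref{L:tall}, a group $W$, and an array $\bar{a}$.
The pairs $(F_{q},n_{q})$ with $q\in Q$ are good and cofinal. So (ii) gives
$W\leqslant\Stab(\bar{a})$, and the next lemma completes the proof of Theorem
\ref{T:array}.

\begin{Lem}
If $V''$ is a tame extension of $V'$ and $g\in\Pi^{V''}\smallsetminus W$, then
$g\notin\Stab(\bar{a})$.
\end{Lem}

\begin{proof}
For $\zeta<\omega_{1}$, let
$\mathbb{Q}_{\zeta}=\{q\in\mathbb{Q}\mid\Xi_{q}\subseteq\zeta\}$, and obtain
$q\res\zeta$ from $q$ by discarding the $a^{q}_{\xi}$ with $\xi\geq\zeta$. If
$r\in\mathbb{Q}_{\zeta}$ and $r\leq q\res\zeta$, we obtain a condition
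$r\ast q\leq q$ with $(r\ast q)\res\zeta=r$ by restoring the discarded sequences
and extending them by
\[
a_{\xi}(k)=W_{F_{q},n_{q}}\res k\qquad(n_{q}\leq k<n_{r}).
\]
Hence $q\mapsto q\res\zeta$ is a projection. Let
$Q_{\zeta}=Q\cap\mathbb{Q}_{\zeta}$. The functions $f_{i}$ and the group $W$
belong to every $V[Q_{\zeta}]$. By the $c.c.c.$, each countable set of ordinals
in $V'$ belongs to some $V[Q_{\zeta}]$.

Choose $\mathbb{S}$ and $S$ as in Definition \ref{D:tame}, with $g\in V'[S]$. We
can suppose that the underlying set of $\mathbb{S}$ is an ordinal. Since
$\mathbb{S}$ is $c.c.c.$, a nice name for the real $g$ is coded by a countable
set of ordinals. So there is a $\zeta$ such that $V[Q_{\zeta}]$ contains both
$\mathbb{S}$ and this name. Then $g\in V[Q_{\zeta}][S]$. By the product lemma, $Q$
is generic over $V[Q_{\zeta}][S]$ for the quotient
$\{q\in\mathbb{Q}\mid q\res\zeta\in Q_{\zeta}\}$.

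Let $q$ be in this quotient; we can suppose that $\zeta\in\Xi_{q}$. The group
$W_{F_{q},n_{q}}$ is finite and does not contain $g$. So
$g\res k\notin W_{F_{q},n_{q}}\res k$ for all sufficiently large
$k\geq n_{q}$. Given such a $k$, choose $r\in Q_{\zeta}$ with $r\leq q\res\zeta$
and $n_{r}>k$. Then $r\ast q$ lies in the quotient, and it forces $a_{\zeta}(k)$
to be a subgroup of $\Pi_{k}$ which omits $g\res k$. By genericity,
$g\,a_{\zeta}(k)\neq a_{\zeta}(k)$ for infinitely many $k$.
\end{proof}

\section{Rigid trees} \label{S:rigid}

In this section, we construct the first family of Theorem \ref{T:trees}. It is
classical that $\omega_{1}$-like dense orders can encode stationary sets, and
can be made isomorphic by destroying them; see Nadel and Stavi \cite{ns}. Such
orders are far from rigid. We therefore arrange them in a tree, in which each
level records the isomorphisms chosen on the level below, somewhat as in
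McAloon's self-coding generics \cite{mc}. The forcing uses finite conditions,
like Baumgartner's forcing for adding a club \cite{b}.

Let $L=\omega_{1}\times I$, ordered lexicographically, where $I$ is the set of
rationals in $[0,1)$. We identify each $\delta<\omega_{1}$ with $(\delta,0)$. The
points which are not ordinals are dense in $L$. Fix pairwise disjoint stationary
sets $S_{C}$ of countable limit ordinals, one for each finite set $C$ of finite
increasing sequences from $L$. (We allow $C=\emptyset$.) For such a sequence
$s$, with last term $h(s)$, put
\[
S_{s}=\bigcup_{C\ni s}S_{C},\qquad
L_{s}=\{l\in L\mid l>h(s),\text{ and }l\notin\omega_{1}\text{ or }l\in S_{s}\}.
\]

\begin{Def}
For $x<\omega_{1}$, let $T_{x}$ be the smallest set which contains the
{\em root\/} $r_{x}=\langle(x,1/2)\rangle$ and which, whenever it contains $s$,
contains the {\em children\/} $s\cat l$ of $s$ for all $l\in L_{s}$. It is
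equipped with the parent relation and with the relation which orders the
children of each $s$ as in $L_{s}$. The elements of the $T_{x}$ are called
{\em nodes\/}.
\end{Def}

\begin{Lem} \label{L:invariant}
In any extension which preserves $\omega_{1}$, if $\pi:T_{x}\to T_{y}$ is an
isomorphism and $s\in T_{x}$, then $S_{s}\mathbin{\triangle}S_{\pi(s)}$ is
nonstationary.
\end{Lem}

\begin{proof}
Let $t=\pi(s)$. Then $\pi$ induces an order isomorphism $L_{s}\to L_{t}$. For a
club of ordinals $\delta>h(s),h(t)$, it maps $\{l\in L_{s}\mid l\geq\delta\}$
onto $\{l\in L_{t}\mid l\geq\delta\}$. The first set has a least element exactly
when $\delta\in S_{s}$, and the second exactly when $\delta\in S_{t}$.
\end{proof}

If $s\neq t$, then $S_{\{s\}}\subseteq S_{s}\smallsetminus S_{t}$. So in $V$, the
$T_{x}$ are rigid and pairwise nonisomorphic. Now let $V'$ and $E$ be as in
Theorem \ref{T:trees}, and work in $V'$. Each $S_{C}$ is still stationary, as
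$V'$ is a $c.c.c.$ extension.

\begin{Def}
A condition in $\mathbb{P}_{E}$ is a pair $p=(\mathcal{C}_{p},D_{p})$. Here
$\mathcal{C}_{p}$ is a finite family of pairwise disjoint finite sets of nodes,
called {\em classes\/}, and $D_{p}$ is a finite subset of $\omega_{1}$. We
require the following.
\begin{enumerate}
\item[(1)] Each class is either $\{r_{x}\mid x\in K\}$ for an $E$-class $K$, or
$\{s\cat l_{s}\mid s\in C\}$ for some $C\in\mathcal{C}_{p}$, called its parent.
\item[(2)] If $\{s\cat l_{s}\mid s\in C\}$ and $\{s\cat l'_{s}\mid s\in C\}$ are
distinct classes, then either $l_{s}<l'_{s}$ for all $s\in C$, or $l_{s}>l'_{s}$
for all $s\in C$.
\item[(3)] If $C\in\mathcal{C}_{p}$ and $\delta\in D_{p}$, then the points $h(s)$,
for $s\in C$, are all below $\delta$, all equal to $\delta$, or all above $\delta$.
\item[(4)] Each $\delta\in D_{p}$ is a union of $E$-classes, and belongs to
$S_{C}$ for some $C\in\mathcal{C}_{p}\cup\{\emptyset\}$.
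\end{enumerate}
The order is reverse inclusion in both coordinates.
\end{Def}

\begin{Lem} \label{L:dense}
For each node, the conditions which put it in a class are dense.
\end{Lem}

\begin{proof}
A class of roots can always be added, since (4) guarantees (3). By induction,
it remains to consider a node $s\cat l$ which is in no class of $p$, where
$s\in C\in\mathcal{C}_{p}$. For $t\in C$, let
\[
X_{t}=\{h(t)\}\cup\{\delta\in D_{p}\mid\delta>h(t)\}\cup
\{l'\mid t\cat l'\text{ is in a class of }p\}.
\]
By (2) and (3), there is an order isomorphism $X_{s}\to X_{t}$ which sends $h(s)$
to $h(t)$, fixes the elements of $D_{p}$, and matches children in the same class.

If $l\notin X_{s}$, put $l_{s}=l$. For each other $t\in C$, choose a point
$l_{t}\notin\omega_{1}$ in the interval determined by $X_{t}$ which corresponds to
the interval of $l$. If $l\in X_{s}$, then $l$ is some
$\delta\in D_{p}\cap S_{s}$. By (4), $\delta\in S_{C'}$ for a class $C'$
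containing $s$, and necessarily $C'=C$. So $\delta\in L_{t}$ for all $t\in C$, and
we put $l_{t}=\delta$. By (3), none of the nodes $t\cat\delta$ is yet in a class. In
either case, $\{t\cat l_{t}\mid t\in C\}$ can be added to $\mathcal{C}_{p}$.
\end{proof}

The next lemma provides strongly generic conditions, in the sense of Mitchell
\cite{mi}.

\begin{Lem} \label{L:strong}
Let $M$ be a countable elementary submodel and let $p\in\mathbb{P}_{E}\cap M$.
Suppose that $\delta=M\cap\omega_{1}$ belongs to $S_{C}$, where
$C\in\mathcal{C}_{p}\cup\{\emptyset\}$. Then
$p^{+}=(\mathcal{C}_{p},D_{p}\cup\{\delta\})$ is a condition. It forces that the
generic filter intersects $M$ in a $V'$-generic filter on $\mathbb{P}_{E}\cap M$.
\end{Lem}

\begin{proof}
A node $s$ lies in $M$ exactly when $h(s)<\delta$, and $\delta$ is a union of
$E$-classes. So $p^{+}$ is a condition. Let $q\leq p^{+}$. By (3), each class of
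$q$ either belongs to $M$ or is disjoint from $M$. The pair
$q_{M}=(\mathcal{C}_{q}\cap M,D_{q}\cap\delta)$ is a condition in $M$. Indeed, the
parent of a class in $M$ lies in $M$; and if $\delta'<\delta$ and
$\delta'\in S_{C'}$, then $C'\in M$.

It suffices to show that every $r\leq q_{M}$ in $M$ is compatible with $q$. We
check that the coordinatewise union of $q$ and $r$ is a condition. Clauses (1)
and (4) are inherited. The ordinals in $D_{r}$, and the points $h(s)$ for $s$ in a
class of $r$, are all below $\delta$. The corresponding ordinals and points for
the part of $q$ outside $q_{M}$ are all at least $\delta$. This gives the
disjointness of the classes and all the new instances of (2) and (3).
\end{proof}

Let $J\subseteq\mathbb{P}_{E}$ be generic and let $V''=V'[J]$. Every condition
and every name lie in a model $M$ with $M\cap\omega_{1}\in S_{\emptyset}$. By
Lemma \ref{L:strong}, $\omega_{1}$ is preserved, and each real of $V''$ lies in
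$V'[J\cap M]$ for some $M$ such that $J\cap M$ is generic for the countable forcing
$\mathbb{P}_{E}\cap M$. This forcing is isomorphic to one which is coded by a real of $V'$, so
$V''$ is a tame extension. Since $|\mathbb{P}_{E}|\leq\omega_{1}$, all
cofinalities are preserved.

By Lemma \ref{L:dense}, the classes of the conditions in $J$ partition the
nodes. By (1), a class which meets $T_{x}$ has exactly one node in $T_{y}$ for
each $y\mathrel{E}x$, and no other nodes. If $x\mathrel{E}y$, then by (1) and
(2), matching the nodes in the same class gives an isomorphism $T_{x}\to T_{y}$.

If $C$ is one of these classes, then $S_{C}$ is stationary in $V''$. To see this,
let $C\in\mathcal{C}_{p}$ and take any name for a club. Choose $M$ containing $p$
and this name, with $\delta=M\cap\omega_{1}\in S_{C}$. Then $p^{+}$ forces that
the club is unbounded in $\delta$, and so contains $\delta$.

Finally, if $s\in C$ and $t\notin C$, then
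$S_{C}\subseteq S_{s}\smallsetminus S_{t}$. By Lemma \ref{L:invariant}, every
isomorphism $T_{x}\to T_{y}$ in $V''$ sends each node to a member of its own
class. Hence $x\mathrel{E}y$, and the isomorphism is unique. This proves the
first part of Theorem \ref{T:trees}.

\section{Rigid trees and $c.c.c.$ forcing} \label{S:ccc}

We now construct the second family. The orders $L_{s}$ are replaced by
colourings of $\omega$-sequences of ordinals, which can be uniformised by
$c.c.c.$ forcing. Colouring a sequence according to its supremum is a familiar
device of Shelah. For other structures which become isomorphic in $c.c.c.$
extensions, see Baldwin, Laskowski and Shelah \cite{bls}.

Let $\Lambda$ be the set of nonempty finite strictly increasing sequences of
countable ordinals. Let $\Omega$ be the set of strictly increasing functions
$\eta:\omega\to\omega_{1}$ {\em in $V$\/}, so that $|\Omega|=2^{\omega}$. A
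{\em node\/} is now a sequence
\[
s=\langle x,(u_{1},\epsilon_{1}),\dots,(u_{n},\epsilon_{n})\rangle,
\]
where $n\geq0$, $x<\omega_{1}$, $u_{i}\in\Lambda$ and
$\epsilon_{i}\in\mathbb{Z}_{2}$. We call $x$ the {\em root\/} of $s$. A
{\em site\/} is a pair $(s,u)$, where $s$ is a node and $u\in\Lambda$; its
{\em length\/} is $|u|$. Fix pairwise disjoint stationary sets $S_{C}$ of
countable limit ordinals, indexed by the finite sets $C$ of nodes. Define
$c_{s}:\Omega\to\mathbb{Z}_{2}$ by
\[
c_{s}(\eta)=1\quad\text{if and only if}\quad
\sup\eta\in S_{C}\text{ for some }C\ni s.
\]

\begin{Def}
The structure $T_{x}$ contains the nodes with root $x$, with the parent
relation. Each node $s\cat(u,\epsilon)$ carries the label $u$. In addition,
$T_{x}$ has a point $(s,\eta,y)$ for each of its nodes $s$, each $\eta\in\Omega$,
and each sequence $\langle y(k)\mid k\geq1\rangle$ in $\mathbb{Z}_{2}$ which is
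eventually equal to $c_{s}(\eta)$. This point carries the label $\eta$, and a
binary relation joins it to the nodes $s\cat(\eta\res k,y(k))$ for $k\geq1$.
The labels are unary predicates.
\end{Def}

Each additional point is determined by its neighbours. So in any extension, the
isomorphisms $\pi:T_{x}\to T_{x'}$ correspond to the functions $f$ from the
sites with root $x$ to $\mathbb{Z}_{2}$ such that, with $\pi$ defined on nodes by
\begin{equation} \label{E:pi}
\pi(\langle x\rangle)=\langle x'\rangle,\qquad
\pi(s\cat(u,\epsilon))=\pi(s)\cat(u,\epsilon+f(s,u)),
\end{equation}
we have, for all nodes $s\in T_{x}$ and all $\eta\in\Omega$,
\begin{equation} \label{E:unif}
f(s,\eta\res k)=c_{s}(\eta)+c_{\pi(s)}(\eta)\quad\text{for almost all }k.
\end{equation}

Let $\mathbb{Q}$ be $\sigma$-Fr\'echet-linked, let $V'=V^{\mathbb{Q}}$, and let
$E\in V'$ have finite classes. Write $x^{*}$ for the least element of the
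$E$-class of $x$. As in \cite{ht}, we adjoin isomorphisms only between the other members of
each class and its representative. For a partial function $p$ from sites to
$\mathbb{Z}_{2}$, let $\pi_{p}$ be the partial map on nodes defined by
\eqref{E:pi}, with $f=p$ and $x'=x^{*}$. A {\em ray along $(s,\eta)$\/} is a set
of the form $\{(s,\eta\res k)\mid k\geq m\}$, where $\eta\in\Omega$.

\begin{Def}
$\mathbb{P}_{E}$ consists of the partial functions $p$ from sites to
$\mathbb{Z}_{2}$ which satisfy the following conditions, ordered by reverse inclusion.
\begin{enumerate}
\item[(1)] If $(s,u)\in\dom p$, then $\pi_{p}(s)$ is defined, and the root $x$ of
$s$ satisfies $x\neq x^{*}$.
\item[(2)] $\dom p$ is the union of a finite set and finitely many rays. On each
of these rays, say along $(s,\eta)$, the function $p$ has the constant value
$c_{s}(\eta)+c_{\pi_{p}(s)}(\eta)$.
\end{enumerate}
\end{Def}

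Every condition belongs to $V$, and two conditions are compatible exactly when
their union is a function. Let $p|m$ be the restriction of $p$ to the sites of
length at most $m$; this is a finite function. Say that $p$ is {\em settled at
$m$\/} if $p(s,u\res k)$ is defined and equal to $p(s,u)$ whenever
$(s,u)\in\dom p$ and $m\leq k\leq|u|$. Each condition is settled at all large
$m$. If $p$ and $p'$ are settled at $m$, then they are compatible as soon as
$p|m\cup p'|m$ is a function. The $\Delta$-system lemma now shows that
$\mathbb{P}_{E}$ is $c.c.c.$

Moreover, $\mathbb{P}_{E}$ is a finite support product over the roots $x$, and
the factor at $x$ is determined in $V$ by the pair $(x,x^{*})$. Each real in the
extension is added by countably many factors. Their product lies in $V[e]$, where
$e$ codes the corresponding pairs $(x,x^{*})$. So the extension is tame.

Any site whose root satisfies $x\neq x^{*}$ can be added to a condition, after
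adding the finitely many sites needed for (1). If $\pi_{p}(s)$ is defined for
such a node $s$, and $p$ has no ray along $(s,\eta)$, then some ray along
$(s,\eta)$ is disjoint from $\dom p$ and can be added. Hence the generic function
satisfies \eqref{E:unif} and defines isomorphisms $\pi_{x}:T_{x}\to T_{x^{*}}$.
Let $\pi_{x}$ be the identity when $x=x^{*}$. A {\em class\/} is now a fibre of
the map $\bigcup_{x}\pi_{x}$ on nodes. As before, a class which meets $T_{x}$ has
exactly one node in $T_{y}$ for each $y\mathrel{E}x$, and no other nodes.

\begin{Lem} \label{L:key}
In $V^{\mathbb{Q}\ast\dot{\mathbb{P}}_{E}}$, let $C$ be a class. Then there is no
function $g:\Lambda\to\mathbb{Z}_{2}$ such that, for all $\eta\in\Omega$,
\begin{enumerate}
\item[(a)] if $\sup\eta\in S_{C}$, then $g(\eta\res k)=1$ for almost all $k$; and
\item[(b)] if $\sup\eta\in S_{\emptyset}$, then $g(\eta\res k)=0$ for almost all $k$.
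\end{enumerate}
\end{Lem}

\begin{proof}
Work in $V$. Let $\mathbb{R}$ be the dense subset of the iteration consisting of
the pairs $(q,p)$ such that $p\in V$, the condition $q$ forces
$p\in\dot{\mathbb{P}}_{E}$, and $q$ decides $x^{*}$ for each root $x$ occurring in
$p$. Suppose that some condition forces that $C$ is a class and that $\dot{g}$
satisfies (a) and (b). For each $\eta\in\Omega$ with $\sup\eta\in S_{C}$, choose
$(q_{\eta},p_{\eta})\in\mathbb{R}$ below this condition and $m_{\eta}\geq1$ such
that
\[
(q_{\eta},p_{\eta})\Vdash\dot{g}(\eta\res k)=1\text{ for all }k\geq m_{\eta}.
\]
We will find a sequence of these conditions which converges to a condition, while
the corresponding sequences $\eta$ converge to one with supremum in $S_{\emptyset}$.

Take a countable elementary submodel $N$ with $\delta=N\cap\omega_{1}\in S_{C}$.
Choose $\eta_{0}\in\Omega$ with supremum $\delta$, and write
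$(q,p)=(q_{\eta_{0}},p_{\eta_{0}})$. Let $(s_{j},\eta_{j})$, for $1\leq j\leq r$,
list the rays of $p$ for which $s_{j}\in N$ and $\sup\eta_{j}\leq\delta$. Let
$v_{j}$ be the value of $p$ on the $j$th of them. Every other ray of $p$ meets $N$
in a finite set. Since $(q,p)$ forces that $C$ is a class, $s_{j}\in C$ if and
only if $\pi_{p}(s_{j})\in C$. Consequently
\begin{equation} \label{E:zero}
v_{j}=0\quad\text{whenever }\sup\eta_{j}=\delta.
\end{equation}
Choose $m\geq m_{\eta_{0}}$ so large that, putting $w=(p|m)\cap N$,
\begin{itemize}
\item $p$ is settled at $m$;
\item $p\cap N$ is the union of $w$ and the listed rays from length $m$ onwards,
with their values $v_{j}$; and
\item $\pi_{w}(s)$ is defined for each node $s$ occurring in $p\cap N$.
\end{itemize}
Let $\Phi\in N$ be a Fr\'echet-linked subset of $\mathbb{Q}$ containing $q$. Let
$\psi$ be the finite statement, forced by $q$, which specifies $x^{*}$ for the
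roots $x$ occurring in $w$. As $x^{*}\leq x$, we have $\psi\in N$. For
$0\leq j\leq r$, put $\gamma_{j}=\sup\eta_{j}$ if this is below $\delta$, and
$\gamma_{j}=\omega_{1}$ otherwise. Thus $\gamma_{j}\in N$ and
$\gamma_{0}=\omega_{1}$.

An {\em approximation\/} of length $k\geq m$ is a tuple $t=(t_{0},\dots,t_{r})$ of
elements of $\Lambda$ of length $k$, with $\max t_{j}<\gamma_{j}$. Let $w_{t}$ be
$w$ together with the assignments $(s_{j},t_{j}\res l)\mapsto v_{j}$, for
$1\leq j\leq r$ and $m\leq l\leq k$. If $X$ is a finite set of sites and
$\sup\eta\in S_{C}$, say that $\eta$ {\em realises $t$ over $X$\/} if
\begin{enumerate}
\item[(i)] $\eta\res k=t_{0}$ and $m_{\eta}\leq m$;
\item[(ii)] $q_{\eta}\in\Phi$ and $q_{\eta}\Vdash\psi$;
\item[(iii)] $p_{\eta}$ is settled at $m$ and $w_{t}\subseteq p_{\eta}$; and
\item[(iv)] $X\cap\dom(p_{\eta}|k)\subseteq\dom w_{t}$.
\end{enumerate}
Let $\mathcal{A}_{0}$ be the set of approximations which are realised over every
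finite $X$. We prune this set in the manner familiar from partition theorems for
trees \cite{rs}. Let $\mathcal{A}_{\xi+1}$ consist of those
$t\in\mathcal{A}_{\xi}$ such that, for every choice of ordinals
$\beta_{j}<\gamma_{j}$, some proper extension $t'\in\mathcal{A}_{\xi}$ of $t$
satisfies $\max t'_{j}>\beta_{j}$ for all $j\leq r$. Take intersections at limit
stages, and let $\mathcal{A}$ be the eventual value. All of this is defined from
parameters in $N$.

\begin{Claim}
$\mathcal{A}\neq\emptyset$.
\end{Claim}

\begin{proof}
For $k\geq m$, let $t^{k}=(\eta_{0}\res k,\dots,\eta_{r}\res k)\in N$. Then
$w_{t^{k}}=(p|k)\cap N$. So $\eta_{0}$ realises $t^{k}$ over every finite
$X\in N$, and by elementarity $t^{k}\in\mathcal{A}_{0}$.

Suppose that some $t^{k}$ is removed. Choose $k$ and $\xi$, with $\xi$ least, such
that $t^{k}\in\mathcal{A}_{\xi}\smallsetminus\mathcal{A}_{\xi+1}$. Then $\xi\in N$,
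and so there are ordinals $\beta_{j}\in N\cap\gamma_{j}$ which witness the removal.
Thus $\beta_{j}<\sup\eta_{j}$, and for large $k'>k$ we have
$\max t^{k'}_{j}>\beta_{j}$ for all $j$. But $t^{k'}\in\mathcal{A}_{\xi}$ by the
minimality of $\xi$, which is a contradiction.
\end{proof}

Now take a countable elementary submodel $M$ with $N\in M$ and
$\delta^{*}=M\cap\omega_{1}\in S_{\emptyset}$. By the definition of $\mathcal{A}$,
we can choose a strictly increasing sequence of approximations
$t(n)\in\mathcal{A}\cap M$ whose coordinatewise unions $\eta^{*}_{j}\in\Omega$
satisfy
\[
\sup\eta^{*}_{j}=\begin{cases}\gamma_{j}&\text{if }\gamma_{j}<\omega_{1},\\
\delta^{*}&\text{if }\gamma_{j}=\omega_{1}.\end{cases}
\]
Write the set of sites in $M$ as an increasing union of finite sets $X_{n}$.
Choose $\zeta_{n}\in M$ realising $t(n)$ over $X_{n}$, and put
$(q_{n},p_{n})=(q_{\zeta_{n}},p_{\zeta_{n}})$. Let $p^{*}=\bigcup_{n}w_{t(n)}$,
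which is a function by (iii). Each $p_{n}$ is a countable element of $M$, so its
domain is contained in $M$. Therefore (iii) and (iv) give:
\begin{equation} \label{E:limit}
\parbox{0.8\textwidth}{for each site $z$ and almost all $n$, if $z\in\dom p_{n}$,
then $z\in\dom p^{*}$ and $p_{n}(z)=p^{*}(z)$.}
\end{equation}

Since $\Phi$ is Fr\'echet-linked, some $q^{*}$ forces that infinitely many
$q_{n}$ are in the generic filter. In particular, $q^{*}\Vdash\psi$. We check that
$(q^{*},p^{*})\in\mathbb{R}$. The function $p^{*}$ consists of $w$ and rays along
$(s_{j},\eta^{*}_{j})$ with values $v_{j}$. Clause (1) holds by the choice of $m$,
and $\pi_{p^{*}}(s_{j})=\pi_{p}(s_{j})$. If $\gamma_{j}<\omega_{1}$, then
$\sup\eta^{*}_{j}=\sup\eta_{j}$, so $v_{j}$ is the value required by (2). If
$\gamma_{j}=\omega_{1}$, then $\sup\eta^{*}_{j}\in S_{\emptyset}$. The required
value is then $0$, and this equals $v_{j}$ by \eqref{E:zero}.

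Let $(q',p')\leq(q^{*},p^{*})$ be in $\mathbb{R}$, with $p'$ settled at some
$k\geq m$. Applying \eqref{E:limit} to the finitely many sites in $\dom(p'|k)$, we
see that $p'\cup p_{n}$ is a function for almost all $n$. Also $q'$ is compatible
with infinitely many $q_{n}$. Hence $(q^{*},p^{*})$ forces that infinitely many
$(q_{n},p_{n})$ are in the generic filter. It therefore forces (b). By (i), it also
forces that $\dot{g}(\eta^{*}_{0}\res k)=1$ for all $k\geq m$. As
$\sup\eta^{*}_{0}\in S_{\emptyset}$, this is a contradiction.
\end{proof}

Finally, let $\pi:T_{x}\to T_{y}$ be an isomorphism in
$V^{\mathbb{Q}\ast\dot{\mathbb{P}}_{E}}$, given by the function $f$. Let $s$ be a
node of $T_{x}$, and let $C$ be its class. If $\pi(s)\notin C$, then
$c_{s}(\eta)+c_{\pi(s)}(\eta)$ is $1$ when $\sup\eta\in S_{C}$, and is $0$ when
$\sup\eta\in S_{\emptyset}$. By \eqref{E:unif}, the function $u\mapsto f(s,u)$ would
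then contradict Lemma \ref{L:key}. So $\pi$ sends each node to a member of its own
class. It follows that $x\mathrel{E}y$ and that $\pi$ is unique. This gives
clauses (a) and (b) of Theorem \ref{T:trees}.

When $\mathbb{Q}$ is trivial and $E$ is equality, $\mathbb{P}_{E}$ is trivial as
well. This case shows that the $T_{x}$ are rigid and pairwise nonisomorphic in
$V$. Theorem \ref{T:trees} is now proved, and with it Theorem \ref{T:main}.

\end{document}
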